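# Absolute monotonicity for lattice harmonic functions via Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lippner and Mangoubi proved that the mean square of a harmonic function along the random walk on $\mathbb Z^d$ is absolutely monotonic in time, and they deduced discrete three circles theorems. We prove their theorem by expanding one product and observing that its terms are orthogonal. The three circles theorem then follows from the birthday bound, with a smaller constant and for all radii. In a separate section we prove their conjecture that the error term is sharp in every dimension $d\ge2$.

## 1. Results and previous work

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $\{\pm e_1,\dots,\pm e_d\}$, and let $X_n=\xi_1+\dots+\xi_n$. The continuous-time walk is $Y_t=X_{\nu_t}$, where $(\nu_t)$ is an independent Poisson process of rate one.

Let $B_R=\{x\in\mathbb Z^d:\|x\|_1\le R\}$. A function $u:B_R\to\mathbb R$ is *harmonic* if $\mathbb E\,u(x+\xi_1)=u(x)$ for all $x\in B_{R-1}$. Put
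$$Q(n)=Q_u(n)=\mathbb E\,|u(X_n)|^2\quad(0\le n\le R).$$
If $u$ is defined on all of $\mathbb Z^d$, also put $Q_c(t)=\mathbb E\,|u(Y_t)|^2\in[0,\infty]$. We write $Q^{(j)}$ for the $j$-th forward difference of $Q$.

The main theorem of Lippner and Mangoubi is the following.

**Theorem 1** ([LM15, Theorem 1.8]). *If $u:B_R\to\mathbb R$ is harmonic, then $Q^{(j)}(n)\ge0$ for all integers $j,n\ge0$ with $j+n\le R$. If $u$ is harmonic on $\mathbb Z^d$ and $Q_c$ is finite on $[0,T)$, then $Q_c$ is smooth on $[0,T)$ and all its derivatives are nonnegative there.*

Its main application is a pair of three circles inequalities. We prove them in the following form.

**Theorem 2.** *(a) If $u$ is harmonic on $\mathbb Z^d$, then $Q_c(2t)\le\sqrt{Q_c(t)Q_c(4t)}$ for all $t\ge0$.*

*(b) Let $u:B_R\to\mathbb R$ be harmonic, and let $1\le n\le m\le N\le R$ be integers with $m^2\le nN$. For every real $K\in[0,\sqrt n]$,*
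$$Q(m)\le\sqrt{\Big(1+\frac{K^2}{n}\Big)Q(n)Q(N)}+\Big(\frac mN\Big)^{K}Q(N).$$
*The last term can be omitted if $u$ is a polynomial of degree at most $K$.*

Part (a) is [LM15, Theorem 1.10]. In (b), take $m=2n$, $N=4n$ and $K=n^{1/2-\varepsilon}$ with $0\le\varepsilon\le\frac12$. This gives
$$Q(2n)\le\sqrt{(1+n^{-2\varepsilon})\,Q(n)Q(4n)}+2^{-n^{1/2-\varepsilon}}Q(4n)\qquad(1\le n\le R/4).$$
Theorem 1.11 of [LM15] is this inequality with the larger factor $e^{n^{-2\varepsilon}}$ and the restriction $n>16$. Their Theorem 1.12 is the polynomial case, and their Theorem 1.11′ follows on taking $m=\lfloor Pn\rfloor$, $N=\lceil P^2n\rceil$. An earlier $L^\infty$ inequality of this kind is due to Guadie and Malinnikova [GM14].

### The known proof

The only earlier proof of Theorem 1 that I know is the original one. It has three steps.

1. Compute $\Delta(u^2)$ and show by induction that $\Delta^k(u^2)\ge0$, where $\Delta f(x)=\mathbb E f(x+\xi_1)-f(x)$. This positivity was later extended to compact symmetric spaces in [LMMY21].
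2. Convert time derivatives into powers of $\Delta$, using the heat equation and summation by parts.
3. In continuous time, justify termwise differentiation and rearrangement of the infinite sums by heat kernel comparisons.

To reach the three circles theorems, [LM15] then expands $Q$ by Newton's interpolation theorem, and expands $Q_c$ by Bernstein's analyticity theorem.

### What is new

We expand the random variable $u(X_n)$ itself, before squaring it. This gives the expansions of $Q$ and $Q_c$ directly, with coefficients that are mean squares, and Theorem 1 is read off from them. Steps 1–3, Newton's theorem and Bernstein's theorem are all unnecessary. Every infinite sum in the proof has nonnegative terms, so no convergence estimate is needed.

The expansion is an instance of the Hoeffding decomposition from statistics [H48, ES81, V92], whose Poisson counterpart is the Fock space identity [LP11]. We use no result from that theory. For a general function $f$, the Hoeffding components of $f(X_n)$ change with $n$. The observation behind our proof is that for a harmonic function they do not.

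Section 2 is the complete proof of Theorem 1, and Section 3 proves Theorem 2. Section 4 is independent of both and proves the following complement.

**Theorem 3.** *Let $d\ge2$, $c>0$ and $0<C<e^{c^2/32}$. For every sufficiently large $n$ there is a harmonic $u:\mathbb Z^d\to\mathbb R$ with*
$$Q_u(2n)>C\sqrt{Q_u(n)Q_u(4n)}+2^{-c\sqrt n}\,Q_u(4n).$$

Since $c$ is arbitrary, no constant $C$ permits an error term $2^{-n^{1/2+\varepsilon}}$ with $\varepsilon>0$. This is [LM15, Conjecture 1.14]. It was known for $d$ large in terms of the other parameters [LM15, Theorem 1.13], and for $d=2$ [LM17]. To my knowledge it is new for each fixed $d\ge3$.

## 2. Proof of Theorem 1

Let $D_sf(x)=f(x+s)-f(x)$. These operators commute, and $1+D_s$ is translation by $s$. Hence, for $n\le R$,
$$u(X_n)=\Big(\prod_{i=1}^n(1+D_{\xi_i})\,u\Big)(0)=\sum_{A\subseteq\{1,\dots,n\}}W_A,\qquad W_A=\Big(\prod_{i\in A}D_{\xi_i}\,u\Big)(0).$$
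Only values of $u$ on $B_n$ occur here.

*The $W_A$ are orthogonal.* Let $A\ne B$, say $i\in A\setminus B$, and fix all the steps except $\xi_i$. Then $W_B$ is constant. On the other hand, $W_A$ is a signed sum of terms $u(y+\xi_i)-u(y)$ with fixed $y\in B_{n-1}$, and each such term has mean zero because $u$ is harmonic. So $\mathbb E\,W_AW_B=0$.

The steps are i.i.d., so $a_k:=\mathbb E\,W_A^2\ge0$ depends only on $k=|A|$. By Pythagoras' theorem,
$$Q(n)=\sum_{k=0}^{R}a_k\binom nk\qquad(0\le n\le R).\tag{1}$$
Pascal's rule now gives $Q^{(j)}(n)=\sum_{k=j}^R a_k\binom n{k-j}\ge0$ whenever $j+n\le R$.

If $u$ is harmonic on $\mathbb Z^d$, then (1) holds with $R=\infty$. Average it over $n=\nu_t$. The terms are nonnegative and $\mathbb E\binom{\nu_t}k=t^k/k!$, so
$$Q_c(t)=\sum_{k=0}^\infty a_k\frac{t^k}{k!}\qquad\text{in }[0,\infty].\tag{2}$$
A power series with nonnegative coefficients that converges on $[0,T)$ is smooth there, with all derivatives nonnegative. ∎

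**Remark.** The proof applies verbatim to any finitely supported step distribution on an abelian group. It also recovers the pointwise inequality from which [LM15] starts. Indeed, comparing (1) with $Q(n)=((1+\Delta)^nu^2)(0)$ gives $\Delta^k(u^2)(0)=a_k\ge0$. Thus (1) and (2) are the expansions of [LM15, Theorem 2.5].

## 3. Proof of Theorem 2

Part (a) is the Cauchy–Schwarz inequality applied to (2), since $(2t)^k=\sqrt{t^k(4t)^k}$.

For (b) we split the sum (1) at $k=K$, as in [LM15]. In place of their estimates on ratios of products, write
$$\binom nk=\frac{n^k}{k!}\,b_k(n),\qquad b_k(n)=\prod_{j=0}^{k-1}\Big(1-\frac jn\Big)_+ .$$
Here $b_k(n)$ is the probability that $k$ people have distinct birthdays in a year of $n$ days. It is nondecreasing in $n$, it is at most $1$, and it is at least $1-k^2/(2n)$ by the union bound.

Put $\Lambda=1+K^2/n$. For $k\le K$ we have $\Lambda b_k(n)\ge1$, because $(1+x)(1-x/2)\ge1$ on $[0,1]$. Therefore $b_k(m)^2\le b_k(N)\le\Lambda\, b_k(n)b_k(N)$. Together with $m^2\le nN$, this gives
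$$\binom mk\le\sqrt{\Lambda\binom nk\binom Nk}\qquad(k\le K).$$
For the other terms, $b_k(m)\le b_k(N)$ gives
$$\binom mk\le\Big(\frac mN\Big)^K\binom Nk\qquad(k>K).$$
Multiply by $a_k$, sum over $k$, and apply Cauchy–Schwarz to the terms with $k\le K$. By (1), this proves the inequality. If $u$ is a polynomial of degree at most $K$, then $W_A=0$ for $|A|>K$, so the terms with $k>K$ vanish. ∎

## 4. Sharpness in every dimension: proof of Theorem 3

Following [LM15, LM17], we test the inequality on discrete analogues of complex powers, of degree $k$ comparable to $\sqrt n$. We obtain these as Taylor coefficients of discrete exponentials, a classical device in the plane (see [L04]). Their mean squares can then be computed by Cauchy's formula.

**The functions.** For complex $|w|<2$ let $z(w)=2\operatorname{arsinh}(w/2)$. Then
$$\cosh z(w)=1+\frac{w^2}2,\qquad \sinh z(w)=w+\frac{w^3}8+O(|w|^5).\tag{3}$$
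Let $\omega_j=e^{\pi ij/d}$ for $1\le j\le d$. Since $d\ge2$, we have $\sum_j\omega_j^2=0$. Define $u_k:\mathbb Z^d\to\mathbb C$ by
$$h_w(x)=\exp\Big(\sum_{j=1}^d x_j\,z(\omega_jw)\Big)=\sum_{k\ge0}u_k(x)\,w^k.$$
We have $h_w(x+y)=h_w(x)h_w(y)$ and $\mathbb E\,h_w(\xi_1)=\frac1d\sum_j\cosh z(\omega_jw)=1$. So each $h_w$ is harmonic, and hence so is each $u_k$.

**Lemma.** *If $k,n\to\infty$ and $k^2/n\to L\in(0,\infty)$, then $Q_{u_k}(n)\sim e^{-L/4}\,n^k/k!$.*

*Proof.* Put $r=\sqrt{k/n}$, which tends to $0$. Let $w=re^{i\varphi}$, $v=re^{i\psi}$, $\theta=\varphi-\psi$ and $\zeta=w\bar v=r^2e^{i\theta}$. By independence of the steps,
$$\mathbb E\,h_w(X_n)\overline{h_v(X_n)}=\lambda^n,\qquad \lambda=\frac1d\sum_{j=1}^d\cosh\Big(z(\omega_jw)+\overline{z(\omega_jv)}\Big).$$
By (3) and the addition formula for $\cosh$, the $j$-th summand is
$$1+\zeta+\frac{\zeta^2}4+\Big(\frac12+\frac\zeta8\Big)\big(\omega_j^2w^2+\bar\omega_j^2\bar v^2\big)+O(r^6).$$
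The terms containing $\omega_j^2$ or $\bar\omega_j^2$ sum to zero. Hence $\log\lambda=\zeta-\zeta^2/4+O(r^6)$. Since $nr^6=k^3/n^2\to0$, we obtain, uniformly in $\varphi$ and $\psi$,
$$\lambda^n=\exp(ke^{i\theta})\,\big(g(\theta)+o(1)\big),\qquad g(\theta)=\exp\Big(-\frac L4e^{2i\theta}\Big).$$

Cauchy's formula gives $u_k(x)=\frac{r^{-k}}{2\pi}\int_{-\pi}^{\pi}h_{re^{i\varphi}}(x)\,e^{-ik\varphi}\,d\varphi$. Taking the mean square at $x=X_n$, we get
$$\frac{k!}{n^k}Q_{u_k}(n)=\frac1{4\pi^2}\iint G_k(\theta)\big(g(\theta)+o(1)\big)\,d\varphi\,d\psi,\qquad G_k(\theta)=\frac{k!}{k^k}\exp\big(ke^{i\theta}-ik\theta\big).$$
The exponential series shows that $G_k$ has mean $1$ on the circle. Stirling's bound $k!\le e\sqrt k\,(k/e)^k$ gives
$$|G_k(\theta)|\le e\sqrt k\,e^{-k(1-\cos\theta)}\le e\sqrt k\,e^{-2k\theta^2/\pi^2}\qquad(|\theta|\le\pi).$$
So the $G_k$ are bounded in $L^1$ and tend to zero uniformly away from $\theta=0$. They form an approximate identity, and therefore $k!\,n^{-k}Q_{u_k}(n)\to g(0)=e^{-L/4}$. ∎

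**Conclusion.** Choose $L\in(0,c^2)$ with $e^{L/32}>C$. Let $k=\lfloor\sqrt{Ln}\rfloor$ and $Q=Q_{u_k}$. Apply the lemma at times $n$, $2n$ and $4n$, with parameters $L$, $L/2$ and $L/4$. As $n\to\infty$,
$$\frac{C\sqrt{Q(n)Q(4n)}}{Q(2n)}\to Ce^{-L/32}<1,\qquad \frac{2^{-c\sqrt n}\,Q(4n)}{Q(2n)}=O\big(2^{k-c\sqrt n}\big)\to0.$$
Thus $u_k$ satisfies the inequality of Theorem 3 for all large $n$.

Finally, $Q_{u_k}=Q_{\operatorname{Re}u_k}+Q_{\operatorname{Im}u_k}$. If both $\operatorname{Re}u_k$ and $\operatorname{Im}u_k$ satisfied the opposite inequality, then adding the two and applying Cauchy–Schwarz would give it for $u_k$. So one of these two real harmonic functions has the required property. ∎

The case $c=1$ addresses the borderline exponent left open in [LM15, Remark 1.15]. With error term $2^{-\sqrt n}$, the constant in front of $\sqrt{Q(n)Q(4n)}$ can be taken to be $\sqrt2$ by Theorem 2. By Theorem 3, for $d\ge2$ it cannot tend to $1$ as $n\to\infty$.
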